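\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\rb}{\overline{\rho}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Frob}{Frob}

\title[The Demb\'el\'e--Kumar surfaces]{\bf The Demb\'el\'e--Kumar surfaces with
everywhere good reduction: a proof at the ramified prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demb\'el\'e and Kumar proved that three explicit genus $2$ Jacobians, over
$\Q(\sqrt{53})$, $\Q(\sqrt{193})$ and $\Q(\sqrt{929})$, have everywhere good
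reduction and are modular. We give a simpler proof, whose calculations can be
done by hand. Real multiplication is detected by one polynomial identity for
each curve. Modularity is proved at the prime that ramifies in the field of
real multiplication, where the residual hypotheses come down to a point count.
\end{abstract}

\maketitle

\section{\bf Introduction}

By a theorem of Fontaine \cite{fontaine} and Abrashkin, every non-zero abelian
variety over $\Q$ has a prime of bad reduction. This fails over real quadratic
fields. Demb\'el\'e and Kumar \cite{DK} wrote down the first abelian surfaces
with everywhere good reduction that are not accounted for by elliptic curves,
complex multiplication or classical modular forms. Their main results are three
theorems, for the fields $F=\Q(\sqrt D)$ with $D=53$, $193$ and $929$. Each
says that a given Jacobian has everywhere good reduction and corresponds to a
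Hilbert newform of level $(1)$. We reprove all three, as
Theorems~\ref{thm:53}, \ref{thm:193} and~\ref{thm:929}.

In \cite{DK}, real multiplication comes from the equations of three Hilbert
modular surfaces, computed by Elkies and Kumar \cite{EK}. Modularity is then
proved in three ways. For $D=53$ one exhibits a rational point of order $7$ and
applies a theorem of Skinner and Wiles. For $D=193$ one determines a Galois
image in $\GL_2(\F_9)$ and uses a theorem of Ellenberg. For $D=929$ one
determines an image in $\GL_2(\F_3)$ and uses Langlands--Tunnell. The last two
cases end with a study of the restriction to $F(\zeta_3)$ and a lifting
theorem.

We always work at the prime $\lambda$ that ramifies in the field $K$ of real
multiplication. An integer of $K$ is congruent modulo $\lambda$ to half its
trace, so residual traces of Frobenius can be read off from numbers of points
on the curve. Moreover, if the curve descends to $\Q$, then so does the
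residual representation. As a result, the cases $D=193$ and $D=929$ become one
argument, and the computation of Galois images is replaced by the fact that
each curve has two points over $\F_2$. For $D=53$, a count over $\F_{13}$
replaces the torsion point. We use no equations of Hilbert modular surfaces and
no algorithm for reduction types. The gain is in the argument and its
verification, not in the depth of the general theorems quoted: we still need
modularity lifting, and we use Serre's conjecture over $\Q$.

The pattern of descending a residual representation, applying Serre's
conjecture and lifting is not new. The closest instance that we know is in the
work of Billerey, Chen, Dieulefait and Freitas \cite{BCDF} on Frey Jacobians,
which follows ideas of Darmon. Its automorphic counterpart is the congruence
between base change forms and other Hilbert forms studied by Doi, Hida and
Ishii \cite{DHI}. The detection of real multiplication on a K3 surface is the
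idea behind \cite{kumar,EK}; we apply it to a single surface instead of a
family. What we add is the use of the ramified prime for these examples,
together with the explicit identities of Sect.~\ref{sec:data}.

Section~\ref{sec:background} states the results that we quote.
Section~\ref{sec:strategy} proves two criteria, and Sect.~\ref{sec:examples}
treats the three curves. The numerical input is collected in
Sect.~\ref{sec:data}.

\section{\bf Background}\label{sec:background}

Throughout, $F$ is a real quadratic field of narrow class number one and
discriminant $D$, with absolute Galois group $G_F$. By class field theory, $F$
has no non-trivial solvable extension unramified at all finite primes. We let
$C:y^2+Q(x)y=P(x)$ be a genus $2$ curve over $F$, and put $R=Q^2+4P$ and
$A=\Jac(C)$.

\subsection{\bf Invariants and K3 surfaces}

Let $I_2,I_4,I_6,I_{10}$ be the Igusa--Clebsch invariants of a sextic, $I_{10}$
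being its discriminant. Its Igusa invariants are
\[
J_2=\frac{I_2}{8},\quad J_4=\frac{4J_2^2-I_4}{96},\quad
J_6=\frac{8J_2^3-160J_2J_4-I_6}{576},\quad J_{10}=\frac{I_{10}}{4096}.
\]
We have $J_k(\mu R)=\mu^kJ_k(R)$, and the discriminant of $C$ is
$\Delta_C=J_{10}(R)$. Take the invariants of $\mu R$, for any $\mu\ne0$. Kumar
\cite{kumar} (see also \cite[\S2.4]{EK}) proved that the K3 surface
\begin{equation}\label{eq:kumar}
Y^2=X^3-T^3\Big(\frac{I_4}{12}T+1\Big)X
+T^5\Big(\frac{I_{10}}{4}T^2+\frac{I_2I_4-3I_6}{108}T+\frac{I_2}{24}\Big)
\end{equation}
is related to $A$ by a Shioda--Inose structure. In particular, the two surfaces
have isometric transcendental lattices, so the geometric Picard number of
\eqref{eq:kumar} exceeds that of $A$ by $16$.

\subsection{\bf Galois representations}

Let $\gp$ be a prime of norm $q$ at which $C$ has good reduction. The
characteristic polynomial of Frobenius is $(T^2-\alpha T+q)(T^2-\alpha'T+q)$,
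where $\alpha,\alpha'\in[-2\sqrt q,2\sqrt q]$ are determined by
\begin{equation}\label{eq:count}
s_\gp:=\alpha+\alpha'=q+1-\#C(\F_q),\qquad
\alpha^2+\alpha'^2=q^2+4q+1-\#C(\F_{q^2}).
\end{equation}

Suppose now that $A$ has everywhere good reduction, and that
$\End_F(A)\otimes\Q$ contains a real quadratic field $K$ fixed pointwise by the
Rosati involution. Each prime $\lambda\mid\ell$ of $K$ gives a representation
$\rho_\lambda:G_F\to\GL_2(K_\lambda)$, unramified outside $\ell$ and with
cyclotomic determinant. For $\gp\nmid\ell$, the trace of $\Frob_\gp$ is an
element $a_\gp\in\CO_K$ independent of $\lambda$, whose conjugates are
$\alpha$ and $\alpha'$ \cite{ribet}. We write $\rb_\lambda$ for the reduction
of $\rho_\lambda$ on a stable lattice.

If one $\rho_\lambda$ comes from a Hilbert newform $f$ of weight $2$, then they
all do, and we call $A$ \emph{modular}. By local--global compatibility
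\cite{carayol,taylor}, applied to two values of $\ell$, the form $f$ then has
level $(1)$ and Hecke eigenvalues $a_\gp$. Thus $L(A,s)=L(f,s)L(f^\tau,s)$,
where $\tau$ generates $\mathrm{Gal}(K/\Q)$, and we say that $A$
\emph{corresponds} to $f$.

\subsection{\bf Modularity theorems}

We quote three results, the last two only for $A$ as above.
\begin{enumerate}
\item[(S)] (Serre's conjecture \cite{KW,kisin}.) Every continuous, odd,
absolutely irreducible representation $G_\Q\to\GL_2(\F_\ell)$ comes from a
classical newform. Allowing $\ell$ to divide the level, one may take the weight
to be $2$.
\item[(L)] (Kisin, Gee, Barnet-Lamb--Gee--Geraghty; see
\cite[Th\'eor\`eme 3.2.2]{BD}.) If $\ell\ge7$, and $\rb_\lambda$ is modular and
absolutely irreducible on $G_{F(\zeta_\ell)}$, then $A$ is modular.
\item[(L$_2$)] (Allen \cite[main theorem]{allen}.) Suppose that $\ell=2$, that
$A$ is ordinary at the primes above $2$, and that $\rb_\lambda$ has image
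$\GL_2(\F_2)\simeq S_3$. If some prime above $2$ does not split in the
quadratic extension of $F$ cut out by the sign character, then $A$ is modular.
\end{enumerate}

\section{\bf The strategy}\label{sec:strategy}

For each curve there are three steps:
\begin{enumerate}
\item[(a)] Evaluate the Igusa invariants and deduce that $A$ has good reduction.
\item[(b)] Obtain real multiplication from a point on an elliptic curve over
$\Qbar(z)$.
\item[(c)] Prove modularity at the ramified prime of $K$.
\end{enumerate}
The elliptic curve in step (b) is
\begin{equation}\label{eq:E}
E:\ y^2=4x^3+a(z)x^2-4J_{10}\,zx,\qquad a(z)=4z^3+J_2z^2+2J_4z+J_6.
\end{equation}
It is the well-known alternate fibration on \eqref{eq:kumar} (compare
\cite{MS}), written in terms of the $J_k$.

\begin{prop}\label{prop:rm}
Suppose that $A$ has everywhere good reduction and that $E$ has a
$\Qbar(z)$-point $(x,y)$ with $y\neq0$. Suppose also that, at some prime, the
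number $\alpha$ in \eqref{eq:count} is irrational and $\alpha^2\ne4q$. Then the
Rosati-fixed subspace $S$ of $\End_{\Qbar}(A)\otimes\Q$ is a field isomorphic
to $K=\Q(\alpha)$, and its elements are defined over $F$.
\end{prop}

\begin{proof}
The substitution
\[
T=\frac{x}{16J_{10}},\qquad X=T^2\Big(4z+\frac{J_2}{3}\Big),\qquad
Y=\frac{T^2y}{4J_{10}}
\]
turns \eqref{eq:kumar} into \eqref{eq:E}. Up to a constant, the discriminant of
$E$ is $z^2(a^2+64J_{10}z)$. There is a fibre of type $\mathrm{I}_{10}^*$ at
$z=\infty$, and one of type $\mathrm{I}_2$ or $\mathrm{III}$ at $z=0$. Torsion
sections inject into the smooth part $\mathbf{G}_a\times(\Z/2\Z)^2$ of the
first fibre \cite[Corollary VII.3.3]{miranda}, so they are killed by $2$. The
given point therefore has infinite order. By the Shioda--Tate formula, the
Picard number of \eqref{eq:kumar} is at least $2+14+1+1=18$. Since
$S\simeq\NS(A_{\Qbar})\otimes\Q$, we get $2\le\dim S\le4$.

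The group $G_F$ acts on $S$ through a finite quotient and fixes $1$. This
quotient embeds in $\GL_3(\Q)$, so its order divides $48$ and it is solvable.
It is unramified at every finite prime, because $A$ has good reduction and $S$
acts faithfully on each rational Tate module. Hence it is trivial.

At the given prime, $\alpha^2-4q$ is totally negative. So Frobenius generates a
quartic CM field with real subfield $K$, and this CM field is the endomorphism
algebra of the reduction of $A$ over $\F_q$ \cite{tate}. Reduction is an
injective ring homomorphism on $\End_F(A)\otimes\Q$. It maps $S$ into $K$, as
the elements of $S$ have real eigenvalues, and onto $K$, as $\dim S\ge2$.
\end{proof}

In particular $A$ is absolutely simple, since $S$ has no non-trivial
idempotent.

\begin{prop}\label{prop:descent}
In the situation of Proposition~\ref{prop:rm}, suppose that $C$ is the base
change of a curve over $\Q$. Suppose that $K=\Q(\sqrt\ell)$, where
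$\ell\equiv1\pmod4$ is a prime with $\ell>5$ and $\ell\nmid D$. If there is a
prime $\gp\nmid\ell$ of norm $q$ such that $\ell\nmid s_\gp$ and $s_\gp^2-16q$
is not a square modulo $\ell$, then $A$ is modular.
\end{prop}

\begin{proof}
Let $\lambda=(\sqrt\ell)$, and let $B/\Q$ be the Jacobian of the descended
curve. Its polarization is defined over $\Q$, so $G_\Q$ acts on $S=K$ by field
automorphisms. These preserve $\CO_K$ and $\lambda$. Hence $G_\Q$ preserves the
lattices $\Lambda=\CO_K\cdot T_\ell B$ and $\lambda\Lambda$ in $V_\ell B$. Its
action on $\Lambda/\lambda\Lambda$ is a representation
\[
r:G_\Q\to\GL_2(\F_\ell)
\]
extending $\rb_\lambda$. A complex conjugation $c$ lies in $G_F$, so $r$ is odd
and the two eigenlines of $r(c)$ are defined over $\F_\ell$. On the other hand,
$a_\gp\equiv s_\gp/2\pmod\lambda$. By hypothesis, $g=r(\Frob_\gp)$ therefore
has non-zero trace and no eigenline defined over $\F_\ell$.

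Suppose that $H=G_{F(\zeta_\ell)}$ fixes a line over $\overline{\F}_\ell$. Then
the cyclic group $G_F/H\simeq\F_\ell^\times$ has an orbit of size at most $2$
on the $H$-fixed lines. Indeed, if there are more than two such lines, then $H$
acts by scalars, and we take an eigenline of a lift of a generator. This orbit
is fixed pointwise by $c$, because $-1$ is a square in $\F_\ell^\times$. It is
fixed pointwise by $g$, because a matrix that swaps two lines has trace zero.
So $r(c)$ and $g$ have a common eigenline, a contradiction.

Thus $r|_H$ is absolutely irreducible. By (S), $r$ is modular. By quadratic
base change \cite{langlands}, so is $\rb_\lambda$. Now (L) applies.
\end{proof}

\section{\bf The examples}\label{sec:examples}

Put $b=\sqrt D$ and $w=(1+b)/2$. For each curve below, Sect.~\ref{sec:data}
gives the Igusa invariants, a point of $E$ with $y\ne0$, and the point counts
in Table~\ref{tab:counts}. The last two columns of that table follow from
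\eqref{eq:count}. So Proposition~\ref{prop:rm} applies, with the field $K$
shown, as soon as $A$ is known to have everywhere good reduction.

\begin{table}[h]
\caption{The curves at a prime above $2$}\label{tab:counts}
\begin{tabular}{ccccccc}
\toprule
$D$ & $\gp$ & $q$ & $\#C(\F_q)$ & $\#C(\F_{q^2})$ & $\alpha,\alpha'$ & $K$\\
\midrule
$53$ & $(2)$ & $4$ & $3$ & $27$ & $1\pm\sqrt2$ & $\Q(\sqrt2)$\\
$193$ & $(2,w)$ & $2$ & $2$ & $4$ & $(1\pm\sqrt{17})/2$ & $\Q(\sqrt{17})$\\
$929$ & $(2,w)$ & $2$ & $2$ & $6$ & $(1\pm\sqrt{13})/2$ & $\Q(\sqrt{13})$\\
\bottomrule
\end{tabular}
\end{table}

If $A$ is modular, it corresponds to a newform of weight $2$ and level $(1)$
with coefficient field $K$. The statements in \cite{DK} name this form by
referring to the computed decomposition of the space $S_2(1)$ of cusp forms.
For each of our three fields, exactly one Hecke constituent has coefficient
field $K$ \cite[Table~1]{DK}; for $D=53$ it is the whole space. We write $f_D$
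for its member listed in \cite[Tables~2--4]{DK}. Then a modular $A$ must
correspond to $f_D$. This naming is our only use of a computation of modular
forms.

\subsection{Case I}

Here $K=\Q(\sqrt2)$, and the residual representation is dihedral.

\begin{thm}\label{thm:53}
Let $D=53$, let $\epsilon$ be the fundamental unit $4-w$, and let $C$ be given
by
\begin{align*}
P&=-4x^6+(w-17)x^5+(12w-27)x^4+(5w-122)x^3\\
&\qquad+(45w-25)x^2+(-9w-137)x+14w+9,\\
Q&=wx^3+wx^2+w+1.
\end{align*}
\begin{enumerate}
\item[(a)] We have $\Delta_C=-\epsilon^7$, so $C$ has everywhere good reduction.
\item[(b)] The surface $A$ is modular and corresponds to $f_{53}$.
\end{enumerate}
\end{thm}

\begin{proof}
Table~\ref{tab:igusa} gives $\Delta_C=(3+w)^{-7}=-\epsilon^7$, which is (a).

Let $\lambda=(\sqrt2)$. Modulo the prime $\gp=(w)$, of norm $13$, the curve has
$12$ points. So $s_\gp=2$ and $a_\gp\equiv1\pmod\lambda$, which means that
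$\rb_\lambda(\Frob_\gp)\in\GL_2(\F_2)$ has order $3$. Since $1+\sqrt2$ is a
unit, $A$ is ordinary at the inert prime $(2)$. Inertia at $(2)$ thus acts
unipotently in $\rb_\lambda$. If the image were cyclic of order $3$, it would
cut out an everywhere unramified cubic extension of $F$. So the image is $S_3$.
The quadratic extension given by the sign character must ramify at some finite
prime, and this can only be $(2)$. Now apply (L$_2$).
\end{proof}

\subsection{Case II}

Here $C$ descends to $\Q$.

\begin{thm}\label{thm:193}
Let $D=193$, and let $C$ be given by
\begin{align*}
P&=2x^6+(-2w+7)x^5+(-5w+47)x^4+(-12w+85)x^3\\
&\qquad+(-13w+97)x^2+(-8w+56)x-2w+1,\\
Q&=-x-w.
\end{align*}
\begin{enumerate}
\item[(a)] We have $\Delta_C=-1$, so $C$ has everywhere good reduction.
\item[(b)] The surface $A$ is modular and corresponds to $f_{193}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is the value of $J_{10}$ in Table~\ref{tab:igusa}. We have
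\[
8R\Big(\frac{x-1}{2}\Big)=x^6-bx^5+74x^4-14bx^3+267x^2-13bx+46,
\]
a model that also appears in \cite[\S1]{EK}. Replacing $x$ by $bx$ makes the
coefficients rational, so $C$ descends to $\Q$. At $\gp=(2,w)$ we have
$s_\gp=1$ and $s_\gp^2-16q=-31$. This is $3$ modulo $17$, a non-square, so
Proposition~\ref{prop:descent} gives (b).
\end{proof}

In the last example the curve has a bad prime, although its Jacobian has none.

\begin{thm}\label{thm:929}
Let $D=929$, and let $C$ be given by
\begin{align*}
P&=23x^6+(90w-45)x^5+33601x^4+(28707w-14354)x^3\\
&\qquad+3192149x^2+(811953w-405977)x+19904990,\\
Q&=x^3+x+1.
\end{align*}
\begin{enumerate}
\item[(a)] We have $\Delta_C=3^{22}$, and $C$ has bad reduction at $(3)$.
\item[(b)] The surface $A$ has everywhere good reduction. It is modular and
corresponds to $f_{929}$.
\end{enumerate}
\end{thm}

\begin{proof}
Here $R=3R_0$, where
\[
R_0=31x^6+60bx^5+44802x^4+19138bx^3+4256199x^2+541302bx+26539987.
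\]
By Table~\ref{tab:igusa}, $J_{10}(R_0)=3^{12}$. Hence $\Delta_C=3^{22}$, and
only the inert prime $(3)$ needs attention. From
\[
R_0\equiv4x^6+6bx^5+9x^4-5bx^3+6bx+13\pmod{27}
\]
we find that $R_0\equiv(x-w)^3(x-w+1)^3\pmod3$, and that $27\mid R_0(x_0)$ and
$9\mid R_0'(x_0)$ for $x_0=w$ and $x_0=w-1$. For both values of $x_0$,
therefore,
\[
R(x_0+3t)=9^2\varphi(t),
\]
where $\varphi$ is integral and reduces to a cubic modulo $3$. So the roots of
$R_0$ form two triples, and differences within a triple have valuation at least
$1$. The discriminant of $R_0$ has valuation exactly $12$, so these differences
all have valuation $1$. In other words, both cubics are separable.

It follows that some regular proper model of $C$ at $(3)$ has two components of
genus $1$ and multiplicity $1$ in its special fibre. This excludes a smooth
model, since every regular proper model would then be a blow-up of it, with
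components of genus $2$ and $0$ only. By Raynaud's theorem
\cite[Theorem 9.5/4]{BLR}, the identity component of the N\'eron model of $A$
is $\mathrm{Pic}^0$ of our regular model. Its special fibre maps onto the
product of two elliptic curves \cite[\S9.2]{BLR}, so it is an abelian surface.
Thus $A$ has good reduction at $(3)$.

Finally, $R(bx)$ has rational coefficients, so $C$ descends to $\Q$. At
$\gp=(2,w)$ we again have $s_\gp=1$ and $s_\gp^2-16q=-31$. This is $8$ modulo
$13$, a non-square, so Proposition~\ref{prop:descent} applies.
\end{proof}

\section{\bf The data}\label{sec:data}

\subsection{\bf Invariants}

Table~\ref{tab:igusa} is obtained by evaluating the Igusa invariants on
$\mu R$. The scalar $\mu$ serves only to make the entries smaller, and we form
$E$ with these values.

\begin{table}[h]
\caption{Igusa invariants of $\mu R$}\label{tab:igusa}
\begin{tabular}{cccccc}
\toprule
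$D$ & $\mu$ & $J_2$ & $J_4$ & $J_6$ & $J_{10}$\\
\midrule
$53$ & $3+w$ & $26+11w$ & $111+35w$ & $741+236w$ & $(3+w)^3$\\
$193$ & $1$ & $20$ & $26$ & $41$ & $-1$\\
$929$ & $1/3$ & $201$ & $-33339$ & $6025$ & $3^{12}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{\bf Points on $E$}

Let $\delta=\pm1$. If non-zero polynomials $u,v,h$ in $z$ satisfy
\begin{equation}\label{eq:identity}
h^2=a\,u^2v^2+4\delta\,(v^4-J_{10}\,z\,u^4),
\end{equation}
then $(\delta v^2/u^2,\ vh/u^3)$ is a point of $E$ with $y\ne0$. The following
solutions of \eqref{eq:identity} are checked by expanding both sides.

For $D=53$, take $\delta=1$ and
\[
u=1+w,\qquad v=z^2+uz+1,\qquad h=2v^2+u^2\big((z+2+w)v+2(3+w)(z-1)\big).
\]

For $D=193$, put $z=t-1$, so that $a=4t^3+8t^2+24t+5$. Take $\delta=-1$ and
\begin{gather*}
u=t^4+2t^3+4t^2+2t+1,\qquad v=t^3+t^2-t,\\
h=2t^8+5t^7+11t^6-3t^5-18t^4-31t^3-21t^2-7t-2.
\end{gather*}

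For $D=929$, put $z=27t+26$, so that $a=3^6(108t^3+513t^2-1782t-2087)$. Take
$\delta=1$ and
\begin{gather*}
u=t(t+1)(t-2)/27,\qquad v=t^2+29t+27,\\
h=83t^6+671t^5-1196t^4-3753t^3-297t^2+3132t+1458.
\end{gather*}

\subsection{\bf Point counts}

For $D=53$, the reduction modulo $(2)$ is
\[
y^2+w(x^3+x^2+w)y=w^2x^5+x^4+wx^3+w^2x^2+w^2x+1.
\]
Its $\F_4$-points are two above $x=\infty$ and one above $x=w$. Write
$\F_{16}=\F_2(\gamma)$, with $\gamma^4=\gamma+1$ and $w=\gamma^5$. Over
$\F_{16}$ there is no point above $\gamma$ or $\gamma^4$, one above each of
$\gamma^3,\gamma^5,\gamma^{12}$, and two above each of the other twelve points
of $\mathbf{P}^1(\F_{16})$. The reduction modulo $(w)$ is isomorphic to
\[
y^2=-3x^6-3x^5-4x^4+6x^3+4x^2-2x-2.
\]
Its $\F_{13}$-points are two above each of $x=1,\pm5,\pm6,\infty$.

For $D=193$, the reduction modulo $(2,w)$ is
\[
y^2+xy=x^5+x^4+x^3+x^2+1.
\]
Its $\F_2$-points are one above each of $x=0,\infty$. Over $\F_4$ it gains two
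points, above $x=1$.

For $D=929$, the reduction modulo $(2,w)$ is
\[
y^2+(x^3+x+1)y=x^6+x^5+x^4+x^2+x.
\]
Its $\F_2$-points are the two above $x=0$. Over $\F_4$ it gains four points,
above $x=1,\infty$.

\end{document}
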